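\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}

\def\N{\mathbb{N}}
\def\R{\mathbb{R}}
\def\P{\mathbb{P}}
\def\C{\mathcal}
\def\NR{[n]^{(r)}}
\def\RR{\mathbf{R}}
\let\emptyset\varnothing
\let\eps\varepsilon
\DeclareMathOperator{\mis}{mis}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{The number of maximal intersecting families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A family of $r$-element subsets of $\{1,\dots,n\}$ is a maximal intersecting family if any two of its members meet and no further $r$-set can be added without destroying this property. How many such families are there? We show that their number is
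\[(n-2r+2)^{(1/8+o(1))\binom{2r}{r}}\]
whenever $r$ and $n-2r$ both tend to infinity, and we determine its logarithm up to an absolute constant factor for all $n\ge 2r$. For $n=3r$, say, the known bounds on this logarithm were a factor of order $r/\log r$ apart. The proof starts from the fact that the Kneser graph has no large induced matching. It also uses a strengthening of the skew set-pairs inequality in which each set is paired with a whole family.
\end{abstract}

\maketitle

\section{Introduction}
Counting the maximal objects with a given property is often quite different from counting all of them. The second count tends to be dominated by the subsets of a few extremal examples, and these examples contribute almost nothing to the first. The logarithm of the number of maximal objects has been found asymptotically for antichains by Ilinca and Kahn~\cite{IK}, for triangle-free graphs by Balogh and Pet\v{r}\'{\i}\v{c}kov\'a~\cite{BP}, and for sum-free sets by Balogh, Liu, Sharifzadeh and Treglown~\cite{BLST}.

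Our subject is the corresponding problem for uniform intersecting families. Let $\NR$ denote the collection of $r$-element subsets of $[n]=\{1,\dots,n\}$. A family $\C{F}\subset\NR$ is \emph{intersecting} if no two of its members are disjoint, and it is \emph{maximal} if it lies in no larger intersecting subfamily of $\NR$. For $n\ge 2r$, we write $M(n,r)$ for the number of maximal intersecting families in $\NR$.

The problem of estimating $M(n,r)$ comes from the work of Balogh, Das, Delcourt, Liu and Sharifzadeh~\cite{BDDLS}, who proved that
\begin{equation}\label{e:old}
M(n,r)\le \binom{n}{r}^{\frac12\binom{2r}{r}}
\end{equation}
and deduced that, in a wide range, almost every intersecting family has a point common to all its members. The enumeration of all intersecting families has since been taken much further by Frankl and Kupavskii~\cite{FK}, Balogh, Garcia, Li and Wagner~\cite{BGLW}, Yang~\cite{Yang} and Li~\cite{Li}.

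Less is known about $M(n,r)$ itself. Nagy and Patk\'os~\cite{NP} used the set-pair method of Tuza~\cite{Tuza} to show that $M(n,r)=n^{\Theta(\binom{2r}{r})}$ when $r$ is fixed and $n\to\infty$. In that regime, the question is really how many points a maximal family can depend on. Erd\H{o}s and Lov\'asz~\cite{EL} had asked for the largest possible ground set of a maximal intersecting family, and their question was recently answered asymptotically by Iarovikova, Kupavskii, Liu, Lobatskii and Shubin~\cite{IKLLS}. However, these ground sets can have size of order $\binom{2r}{r}$, so bounding them gives no information unless $n$ is at least exponential in $r$. When $n=3r$, for instance,~\eqref{e:old} and the known constructions only place $\log M(n,r)/\binom{2r}{r}$ between constant multiples of $\log r$ and of $r$.

We shall determine $\log M(n,r)$ asymptotically, with no assumption on the relative sizes of $r$ and $n-2r$.

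\begin{theorem}\label{t:main}
For every $\eps>0$, there exists an $r_0=r_0(\eps)$ such that for all $n,r\in\N$ with $r\ge r_0$ and $n-2r\ge r_0$,
\[(n-2r+2)^{\frac18\binom{2r}{r}}\le M(n,r)\le (n-2r+2)^{(\frac18+\eps)\binom{2r}{r}}.\]
\end{theorem}

The lower bound comes from a construction that goes back to~\cite{EL} (see also~\cite{NP}), and our contribution is the upper bound. Neither hypothesis can be dropped: we have $M(2r,r)=2^{\frac12\binom{2r}{r}}$, and for each fixed $r$, the construction gives a constant larger than $1/8$. The order of magnitude, on the other hand, is always the same.

\begin{theorem}\label{t:all}
For all $n,r\in\N$ with $n\ge 2r$,
\[(n-2r+2)^{\frac18\binom{2r}{r}}\le M(n,r)\le (n-2r+2)^{72\binom{2r}{r}}.\]
\end{theorem}

We work in the \emph{Kneser graph} $K(n,r)$, whose vertex set is $\NR$ and whose edges are the disjoint pairs; $M(n,r)$ counts its maximal independent sets. Our starting point is an idea that Balogh, Bollob\'as and Narayanan~\cite{BBN} used to prove a random analogue of the Erd\H{o}s--Ko--Rado theorem. By the set-pairs inequality, an induced matching in $K(n,r)$ has at most $\binom{2r}{r}$ vertices, however large $n$ is, and so a family far from intersecting has a vertex of large degree. For us, this means that it is expensive to specify a member of a maximal family only while there are vertices of large degree.

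In Section~\ref{s:cont}, we show that such expensive steps are rare. This is enough for Theorem~\ref{t:all}, and it reduces Theorem~\ref{t:main} to a problem about families that we call thin. We describe the structure of thin families in Section~\ref{s:thin} and carry out the count in Section~\ref{s:proof}. Section~\ref{s:conc} lists some questions that we leave open.

\section{Preliminaries}\label{s:prelim}
Throughout, $n\ge 2r$, and we abbreviate
\[\RR=\binom{2r}{r}\qquad\text{and}\qquad s=n-2r+2.\]
We identify a family $\C{W}\subset\NR$ with the subgraph of $K(n,r)$ that it induces. We write $e(\C{W})$ for its number of edges, $\mis(\C{W})$ for its number of maximal independent sets, and $\Gamma_{\C{W}}(A)$ for the neighbourhood of $A$ in it. For sets $A$ and $B$, we put $\dist(A,B)=|A\triangle B|$. Asymptotic notation refers to $r\to\infty$. It is uniform in $n$ and in the families considered, but may depend on fixed parameters such as $\eps$ and $t$.

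A \emph{set-pair system} is a finite sequence of pairs $(A_i,B_i)$ of finite sets such that $A_i\cap B_j=\emptyset$ if and only if $i=j$. The basic fact about these is due to Bollob\'as~\cite{Bol}.

\begin{theorem}\label{t:bol}
A set-pair system with $|A_i|\le a$ and $|B_i|\le b$ for all $i$ has at most $\binom{a+b}{a}$ pairs. \qed
\end{theorem}

A sequence of sets is a \emph{sunflower} with \emph{kernel} $C$ if any two of its terms intersect in exactly $C$. Terms may be repeated, so a constant sequence is a sunflower. We use the theorem of Erd\H{o}s and Rado~\cite{ER} in its qualitative form.

\begin{theorem}\label{t:sun}
For all $a,m\in\N$, every sufficiently long sequence of sets of size at most $a$ has a subsequence of length $m$ that is a sunflower. \qed
\end{theorem}

In a set-pair system, define the \emph{weight} of the pair $(A_i,B_i)$ to be $2^{-|A_i|-|B_i|}$. The \emph{weight} of a point of $\bigcup_i(A_i\cup B_i)$ is the largest weight of a pair in which it occurs. The idea of bounding the pairs and the points together, as in the next lemma, is taken from~\cite{IKLLS}, and the deletion of private points is a device of Tuza~\cite{Tuza}. We prove the weighted statement that we need.

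\begin{lemma}\label{l:weight}
In any set-pair system, the total weight of the pairs and the points is at most $1$. If every pair has a point that occurs in no other pair, then the total weight of the points is at most $1/2$.
\end{lemma}
\begin{proof}
We prove the first assertion by induction on the number of pairs, the empty system being trivial. Suppose that $(A_1,B_1)$ has the largest weight, and let $a=|A_1|$, $b=|B_1|$ and $Q=A_1\cup B_1$. This pair and the points of $Q$ contribute $(1+a+b)2^{-a-b}$.

Let $S$ be a uniformly random subset of $Q$, and say that $i\ne1$ \emph{survives} if $A_i\cap Q\subset S$ and $B_i\cap S=\emptyset$. The pairs $(A_i\setminus Q,B_i\setminus Q)$ with $i$ surviving form a set-pair system. If $q=|(A_i\cup B_i)\cap Q|$, then $i$ survives with probability $2^{-q}$, in which case the weight of its pair is multiplied by $2^q$. Hence the pairs other than the first and the points outside $Q$ contribute no more than the expected total weight of the new system. The new system is empty unless $S\cap B_1\ne\emptyset$ and $A_1\not\subset S$. By induction, the total weight is therefore at most
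\[\frac{1+a+b}{2^{a+b}}+(1-2^{-a})(1-2^{-b})=1-\frac{(2^a-a-1)+(2^b-b-1)}{2^{a+b}}\le1.\]

For the second assertion, delete one private point from each pair. We obtain a set-pair system in which all the weights have doubled. Each deleted point had the same weight as its pair, so the result follows from the first assertion.
\end{proof}

Finally, as in Katona's proof~\cite{Katona} of Theorem~\ref{t:bol}, we shall order the ground set at random. Give the points $x\in[n]$ independent uniform \emph{labels} $\tau(x)\in[0,1]$, and write $A<B$ for the event that every label in $A$ is smaller than every label in $B$. If $A$ and $B$ are disjoint sets of sizes $r-a$ and $r-b$, where $a,b=O(1)$, then
\begin{equation}\label{e:prob}
\P(A<B)=\binom{2r-a-b}{r-a}^{-1}=(1+o(1))\frac{2^{a+b}}{\RR}.
\end{equation}
Conditional on $A<B$, the labels outside $A\cup B$ are still independent and uniform, and each of $A$ and $B$ is in uniformly random order. Moreover, the largest label in $A$ and the smallest in $B$ are order statistics of rank $r+O(1)$ in a uniform sample of size $2r-O(1)$, so both tend to $1/2$ in probability. It follows that, with conditional probability $1-o(1)$, any given point of $A$ has label below $1/2$ and any given point of $B$ has label above $1/2$.

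\section{Containers for maximal families}\label{s:cont}
We call sets $B_1,\dots,B_t$ \emph{scattered} if $|B_i\setminus B_j|\ge t$ whenever $i\ne j$. We say that they form a \emph{staircase} if for each $i\ge2$, some point, called a \emph{witness}, lies in $B_1\cap\dots\cap B_{i-1}$ but not in $B_i$. Suppose that a nonempty finite collection of sets contains no staircase of length $t$. By extending a staircase greedily, we see that the intersection of the whole collection is then the intersection of fewer than $t$ of its members, the first of which may be prescribed.

A family $\C{W}\subset\NR$ is \emph{$t$-thin} if no neighbourhood $\Gamma_{\C{W}}(A)$ with $A\in\C{W}$ contains $t$ scattered sets or a staircase of length $t$. In particular, the $1$-thin families are the intersecting ones. The purpose of this section is to reduce our problem to thin families.

\begin{lemma}\label{l:cont}
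If $t\ge1$ is a power of $4$, then
\[M(n,r)\le s^{72\RR/\sqrt t}\cdot\max\{\mis(\C{W}):\C{W}\subset\NR\text{ is $t$-thin}\}.\]
\end{lemma}

The first ingredient is the induced-matching argument of~\cite{BBN}.

\begin{proposition}\label{p:ind}
If $\C{W}\subset\NR$ has maximum degree at most $\Delta$, then $e(\C{W})\le\RR\Delta^2$.
\end{proposition}
\begin{proof}
Take a maximal induced matching in $\C{W}$. Its edges, each listed in both orders, form a set-pair system, so it has at most $\RR$ vertices by Theorem~\ref{t:bol}. These vertices have at most $\RR\Delta$ neighbours in all, and by maximality, every edge is incident with one of these neighbours.
\end{proof}

The second ingredient is a way of measuring neighbourhoods. Let $\C{B}$ be a family of $b$-sets and let $q\ge0$. Given a vector $v_x\in\R^{b+q}$ for each point $x$, write $v_B=\bigwedge_{x\in B}v_x$. Let $\rho_q(\C{B})$ be the largest possible dimension of the span of $\{v_B:B\in\C{B}\}$. This maximum is attained whenever the vectors are \emph{generic}, meaning that all their coordinates are algebraically independent over the rationals. Note that $\rho_q$ is monotone under inclusion and is positive on nonempty families. We call $\rho_2(\C{B})$ the \emph{rank} of $\C{B}$.

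The skew version of Theorem~\ref{t:bol}, proved by Frankl~\cite{Frankl} and Kalai~\cite{Kalai} following Lov\'asz~\cite{Lovasz}, has a well-known proof in the exterior algebra; see~\cite{SW} for weighted forms. By allowing two extra dimensions, we can make each set count as many times as the rank of its family of partners.

\begin{proposition}\label{p:skew}
Let $A_1,\dots,A_m\in\NR$ and $\C{B}_1,\dots,\C{B}_m\subset\NR$. Suppose that every member of $\C{B}_i$ is disjoint from $A_i$ and meets each of $A_1,\dots,A_{i-1}$. Then
\[\sum_{i=1}^m\rho_2(\C{B}_i)\le\binom{2r+2}{r}\le4\RR.\]
\end{proposition}
\begin{proof}
Take generic vectors $v_x\in\R^{2r+2}$. For $0\le i\le m$, let $U_i$ be the space of those $\omega\in\bigwedge^r\R^{2r+2}$ for which $v_{A_j}\wedge\omega=0$ for all $j\le i$. If $B\in\C{B}_i$, then $v_B\in U_{i-1}$. Since $U_i$ is the kernel of the map $\omega\mapsto v_{A_i}\wedge\omega$ on $U_{i-1}$, we have
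\[\dim U_{i-1}-\dim U_i\ge\dim\operatorname{span}\{v_{A_i}\wedge v_B:B\in\C{B}_i\}.\]
The right-hand side cannot increase when the vectors are specialised. Sending the points of $A_i$ to the last $r$ basis vectors, and all other points to generic vectors in the first $r+2$ coordinates, shows that it is at least $\rho_2(\C{B}_i)$. Now sum over $i$.
\end{proof}

To use this, we need to know which families have large rank.

\begin{proposition}\label{p:rank}
Let $\C{B}\subset\NR$ be a family of sets, all disjoint from some $A\in\NR$. Then $|\C{B}|\le s^{2\sqrt{\rho_2(\C{B})}}$. Moreover, if $\C{B}$ contains $t$ scattered sets or a staircase of length $t$, then $\rho_2(\C{B})\ge t$.
\end{proposition}
\begin{proof}
For any family $\C{B}$ of $b$-sets and any point $x$, let $\C{B}'=\{B\setminus\{x\}:x\in B\in\C{B}\}$ and $\C{B}''=\{B\in\C{B}:x\notin B\}$. Take $v_x$ to be the last basis vector of $\R^{b+q}$ and the other vectors to be generic in $\R^{b+q-1}$. This shows that, for $q\ge1$,
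\begin{equation}\label{e:rec}
\rho_q(\C{B})\ge\rho_q(\C{B}')+\rho_{q-1}(\C{B}'').
\end{equation}

We claim that for any $b$, if $\C{B}$ consists of $m=s^y\ge1$ sets of size $b$ on at most $b+s-2$ points, then
\[\rho_1(\C{B})\ge1+y\qquad\text{and}\qquad\rho_2(\C{B})\ge1+y^2/4.\]
This gives the first assertion, since $|[n]\setminus A|=r+s-2$. We use induction on $m$. The case $m=1$ is trivial, so let $m\ge2$, which forces $s\ge3$. By~\eqref{e:rec}, we may delete the points common to all the members of $\C{B}$. After this, we still have $b\ge1$, and some point $x$ lies in at least $mb/(b+s-2)\ge m/s$ members, but not in all of them. Write $|\C{B}'|=m_1=s^{y_1}$ and $|\C{B}''|=m_2=s^{y_2}$, so that $y_1\ge y-1$ and $y_2\ge0$. By~\eqref{e:rec} and induction, $\rho_1(\C{B})\ge2+y_1\ge1+y$ and
\[\rho_2(\C{B})\ge(1+y_1^2/4)+(1+y_2).\]
As $(y^2-y_1^2)/4\le y(y-y_1)/2$, it is enough to check that $y(y-y_1)/2\le1+y_2$. If $m_2\ge\sqrt m$, then $y(y-y_1)/2\le y/2\le y_2$. Otherwise, since $\ln s>1$, we have $y/2\le\ln\sqrt m\le\sqrt m-1$ and $y-y_1\le m_2/m_1\le1/(\sqrt m-1)$, so the product is at most $1$. This proves the claim.

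A staircase of $t$ sets of equal size has rank at least $t$ by induction on $t$: apply~\eqref{e:rec} with $x$ the last witness.

Lastly, let $B_1,\dots,B_t$ be scattered; we may suppose that $2\le t\le r$. Choose vectors $v_x\in\R^{r+2}$ with last coordinate zero, with $i$th coordinate zero whenever $i\le t$ and $x\in B_i$, and with all other coordinates algebraically independent. Then $v_{B_i}$ is a multiple of the exterior product of the basis vectors indexed by $[r+1]\setminus\{i\}$. The coefficient is a determinant, and it is nonzero because we can choose distinct points $x_j\in B_i\setminus B_j$ for $j\in[t]\setminus\{i\}$. So $v_{B_1},\dots,v_{B_t}$ are linearly independent.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:cont}]
We run the algorithm of Kleitman and Winston~\cite{KW} with ranks in place of degrees. Let $\C{F}$ be a maximal intersecting family, and start with $\C{W}=\NR$. As long as some neighbourhood in $\C{W}$ has rank at least $t$, select the $A\in\C{W}$ whose neighbourhood has the largest rank, breaking ties by a fixed order, and ask whether $A\in\C{F}$. If so, \emph{accept} $A$ and delete $A$ and $\Gamma_{\C{W}}(A)$ from $\C{W}$. If not, delete $A$ alone.

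The final family $\C{W}$ is $t$-thin by Proposition~\ref{p:rank}, and $\C{F}$ consists of the accepted sets together with $\C{F}\cap\C{W}$. Each member of $\C{W}\setminus\C{F}$ is disjoint from some member of $\C{F}$ but meets all the accepted sets. Hence $\C{F}\cap\C{W}$ is a maximal independent set of $\C{W}$, and it remains to count the possible runs of the algorithm.

The largest rank never increases. Let \emph{stage $j$} consist of the questions asked while it lies in $[4^j,4^{j+1})$. When this stage begins, all degrees are at most $s^{4\cdot2^j}$ by Proposition~\ref{p:rank}. Each question destroys an edge, so by Proposition~\ref{p:ind}, the stage has at most $N=\RR s^{8\cdot2^j}$ questions. On the other hand, Proposition~\ref{p:skew} applies to the accepted sets and their neighbourhoods at the time of acceptance, so at most $z=4^{1-j}\RR$ sets are accepted in the stage. Given the earlier stages, stage $j$ is determined by the positions of the positive answers. The number of possibilities for it is thus at most
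\[\sum_{i\le z}\binom{N}{i}\le\Bigl(\frac{eN}{z}\Bigr)^z\le\bigl(4^js^{8\cdot2^j}\bigr)^z\le s^{9\cdot2^jz}=s^{36\RR/2^j},\]
where we have used $4^j\le s^{2j}\le s^{2^j}$. Multiplying over all $j$ with $2^j\ge\sqrt t$ gives the lemma.
\end{proof}

\section{The structure of thin families}\label{s:thin}
A thin family may have very large degrees. We shall show that it is nevertheless modelled on a graph of bounded degree, whose vertices carry sets of size slightly less than $r$. We first check that the edges of a thin family that respect a typical ordering are all close together.

\begin{lemma}\label{l:local}
For all $t\ge2$ and $\delta>0$, there exists a $J\ge2t$ such that the following holds for all sufficiently large $r$. Let $A$ and $B$ be disjoint members of a $t$-thin family $\C{W}\subset\NR$. Let $E_{AB}$ be the event that $A<B$ and that all $A',B'\in\C{W}$ with $A'<B'$ satisfy
\[A<B',\quad A'<B,\quad\dist(A,A')\le J\quad\text{and}\quad\dist(B,B')\le J.\]
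Then $\P(E_{AB})\ge(1-\delta)\P(A<B)$.
\end{lemma}
\begin{proof}
Take a maximal collection of neighbours of $A$ with pairwise distances at least $2t$. It has fewer than $t$ members. For each member $B_0$, consider the intersection of all the neighbours $B'$ of $A$ with $|B_0\setminus B'|<t$. As there is no staircase of length $t$, this intersection has size at least $r-t^2$. We thus obtain a list of fewer than $t$ sets, each disjoint from $A$ and of size at least $r-t^2$, such that every neighbour of $A$ contains one of them. Form such a list for $B$ as well.

Choose $j$ so that $2t(2/3)^j<\delta/2$, let $J=2(j+t^2)$, and condition on $A<B$. Let $D$ be on the list of $A$. If $|D\setminus B|\ge j$, then $A<D$ has probability at most $(2/3)^j+o(1)$. If not, then $|B\setminus D|\le J/2$, and $D$ contains the lowest point of $B$ with probability $1-o(1)$. So with probability at least $1-\delta$, both of the following hold.
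\begin{enumerate}[(a)]
\item Every $B'\in\C{W}$ with $A<B'$ contains the lowest point of $B$ and has $\dist(B,B')\le J$.
\item Every $A'\in\C{W}$ with $A'<B$ contains the highest point of $A$ and has $\dist(A,A')\le J$.
\end{enumerate}
Suppose that they do, and that $A'<B'$. Comparing the largest labels in $A$ and $A'$, we see that $A<B'$ or $A'<B$. By (a), the first of these implies the second, and by (b), the second implies the first. Hence $E_{AB}$ holds.
\end{proof}

By the \emph{reflection} of an event, we mean its image under $\tau\mapsto1-\tau$. For example, $E_{BA}$ is the reflection of $E_{AB}$.

\begin{lemma}\label{l:model}
For all $t\ge2$ and $\eta>0$, there exists a $\kappa=\kappa(t,\eta)$ such that the following holds for all sufficiently large $r$. For every $t$-thin family $\C{W}\subset\NR$, there are a graph $H$ without isolated vertices, a set $C_u\subset[n]$ with $r-t\le|C_u|\le r$ for each vertex $u$, and an event $G_{uv}$ for each ordered edge $uv$, with these properties.
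\begin{enumerate}[(i)]
\item All degrees in $H$ are at most $\kappa$. If $u$ and $v$ are adjacent, then $C_u\cap C_v=\emptyset$, and if they have a common neighbour, then $\dist(C_u,C_v)\le\kappa$.
\item If $A,B\in\C{W}$ are disjoint, then $C_u\subset A$ and $C_v\subset B$ for some edge $uv$.
\item The event $G_{uv}$ implies that $C_u<C_v$, its probability is at least $(1-\eta)\P(C_u<C_v)$, and its reflection is $G_{vu}$.
\item If $G_{uv}\cap G_{u'v'}\ne\emptyset$, then $uv'$ and $u'v$ are edges of $H$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose $h$ so that $(1-3^{-2t})^h\le\eta/3$, and let $J$ be given by Lemma~\ref{l:local} with $\delta=\eta/(3h)$. Put $L=J+2t\ge4t$ and $\Lambda=2tL$, and fix an integer
\[T>t+(h+t)(2t+4\Lambda).\]

We define the vertices of $H$ in the manner of the delta-system method~\cite{DEF}. An \emph{$m$-flower} on a pair $(C,D)$ is a sequence of $m$ pairs $(A_i,B_i)$ of disjoint members of $\C{W}$, with $C\subset A_i$ and $D\subset B_i$, whose \emph{petals} $(A_i\setminus C)\cup(B_i\setminus D)$ are pairwise disjoint. In a flower, every $A_i$ is disjoint from every $B_j$. Since no neighbourhood contains $t$ scattered sets, a pair carrying a $t$-flower has $|C|,|D|>r-t$.

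The \emph{deficiency} of $(C,D)$ is $f=2r-|C|-|D|$. We call the pair \emph{rich} if $|C|,|D|>r-t$ and it carries a $T^{2t-f}$-flower; note that then $f\le2t-2$. Every ordered edge of $\C{W}$ is rich, since it may be repeated to form a flower with empty petals. The vertices of $H$ are the rich pairs $u=(C_u,D_u)$ that are minimal under coordinatewise inclusion. If $u$ is a vertex, then so is $\bar u=(D_u,C_u)$.

Say that vertices $u$ and $v$ are \emph{$\lambda$-close} if
\[C_u\cap C_v=\emptyset,\qquad\dist(C_v,D_u)\le\lambda\qquad\text{and}\qquad\dist(C_u,D_v)\le\lambda.\]
Closeness can be realised by edges of $\C{W}$, in the following sense.

\begin{claim}\label{c:real}
Let $v_1,\dots,v_m$ be $2\Lambda$-close to $u$, where $m\le h+t$ and repetitions are allowed, and let $X$ be a set of at most $t$ points. Then there are members $A_i\supset C_u$ and $B_i\supset C_{v_i}$ of $\C{W}$, for $i\in[m]$, such that every $A_i$ is disjoint from every $B_j$, and the $2m$ sets $A_i\setminus C_u$ and $B_i\setminus C_{v_i}$ are disjoint from each other and from $X$.
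\end{claim}
\begin{proof}
Choose the sets one at a time from the first coordinates of the flowers on $u$ and on the $v_i$. We ask that the part being added should avoid $X$, the parts added earlier, and all the sets $C_{v_j}\setminus D_u$ and $C_u\setminus D_{v_j}$. This forbids fewer than $T$ points, each of which lies in at most one petal of a given flower, so the choice is possible. Since $A_i$ automatically avoids $D_u$, it avoids every $C_{v_j}$. Likewise, $B_j$ avoids $C_u$.
\end{proof}

Fix $u$, and consider the sets $C_v$ with $v$ being $2\Lambda$-close to $u$. No $t$ of them have pairwise distances at least $4t$, for Claim~\ref{c:real} would then give $t$ scattered neighbours of $A_1$. Nor do $t$ of them form a staircase, as we see by taking $X$ to be the set of witnesses. Any two of them are within distance $4\Lambda$, so each has at most $4t\Lambda$ points outside their common intersection. By Theorem~\ref{t:sun}, we deduce the following.
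\begin{enumerate}
\item[($\ast$)] For every $m$, any sufficiently long sequence (in terms of $m$, $t$ and $\Lambda$) of vertices $v$ that are $2\Lambda$-close to a given vertex has $m$ terms whose sets $C_v$ form a sunflower.
\end{enumerate}

\begin{claim}\label{c:deg}
The number of vertices $\Lambda$-close to a given vertex $u$ is bounded in terms of $t$ and $\eta$.
\end{claim}
\begin{proof}
Suppose that there are very many. By ($\ast$), we can find as many distinct ones $v_i=(C_i,D_i)$ as we like for which the $C_i$ form a sunflower, with kernel $C$ say. The set $D_i$ avoids $C$ and has at most $\Lambda$ points outside $C_u$, while the sets $C_j\setminus C$ are disjoint from each other and from $C_u$. So $D_i$ meets at most $\Lambda$ of the $C_j$. Keeping a proportion at least $1/(2\Lambda+1)$ of the $v_i$, we may therefore assume that $D_i\cap C_j=\emptyset$ for all $i$ and $j$. Now every $\bar v_i$ is $2\Lambda$-close to $v_1$. By ($\ast$) again, we may pass to $T^{2t}$ of the $v_i$ for which the $D_i$ also form a sunflower, with kernel $D$ say.

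The sets $S_i=(C_i\setminus C)\cup(D_i\setminus D)$ are pairwise disjoint and have size at most $4\Lambda$. They are nonempty, because the $v_i$ are distinct and minimal. Let $f$ be the largest deficiency of any $v_i$, and let $m=T^{2t-f-1}\ge t$. For $i=1,\dots,m$ in turn, choose a term of the flower on $v_i$ whose petal avoids $S_1,\dots,S_m$ and the petals chosen earlier. This is possible because at most $m(4\Lambda+2t)<T^{2t-f}$ points are forbidden. The chosen terms form an $m$-flower on $(C,D)$. Thus $|C|,|D|>r-t$, and as $(C,D)$ has deficiency at least $f+1$, it is rich. This contradicts the minimality of the $v_i$.
\end{proof}

We now define the edges of $H$. Given $u$, consider the values of $\dist(C_v,D_u)$ over all $v$ that are $\Lambda$-close to $u$. One of the $2t$ intervals $(iL,(i+1)L]$ with $0\le i<2t$ contains none of these values. Indeed, if each contained one, then alternate intervals would supply $t$ sets $C_v$ with pairwise distances at least $L\ge4t$. Let $(\lambda_u,\lambda_u+L]$ be such an interval, and join $u$ to $v$ if
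\[C_u\cap C_v=\emptyset,\qquad\dist(C_v,D_u)\le\lambda_u\qquad\text{and}\qquad\dist(C_u,D_v)\le\lambda_v.\]
Adjacent vertices are $\Lambda$-close, so (i) follows from Claim~\ref{c:deg} and the triangle inequality. Every $u$ is joined to $\bar u$, and every ordered edge of $\C{W}$ contains a minimal rich pair, so $H$ has no isolated vertices and (ii) holds.

For each edge $uv$, use Claim~\ref{c:real} to fix an $h$-flower $(A_i,B_i)_{i\in[h]}$ on $(C_u,C_v)$, and set
\[G_{uv}=\bigcup_{i=1}^hE_{A_iB_i}\qquad\text{and}\qquad G_{vu}=\bigcup_{i=1}^hE_{B_iA_i}.\]
Condition on $C_u<C_v$. With probability $1-o(1)$, the largest label in $C_u$ and the smallest in $C_v$ lie in $[1/3,2/3]$. In that case, $A_i<B_i$ provided that all labels in $A_i\setminus C_u$ are below $1/3$ and all those in $B_i\setminus C_v$ are above $2/3$. These $h$ events are independent, and each has probability at least $3^{-2t}$. Also, $\P(A_i<B_i)\le\P(C_u<C_v)$. By Lemma~\ref{l:local}, the conditional probability that $G_{uv}$ fails is thus at most $o(1)+\eta/3+h\delta\le\eta$, which proves (iii).

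Finally, suppose that $G_{uv}$ and $G_{u'v'}$ occur together. Then so do some $E_{AB}$ and $E_{A'B'}$, where $A$, $B$, $A'$ and $B'$ contain $C_u$, $C_v$, $C_{u'}$ and $C_{v'}$ respectively. Hence $C_u\cap C_{v'}=\emptyset$, and both $\dist(C_u,C_{u'})$ and $\dist(C_v,C_{v'})$ are at most $J+2t=L$. It follows that
\[\dist(C_{v'},D_u)\le\lambda_u+L\le\Lambda\qquad\text{and}\qquad\dist(C_u,D_{v'})\le\lambda_{v'}+L\le\Lambda.\]
So $u$ and $v'$ are $\Lambda$-close, and by the choice of $\lambda_u$ and $\lambda_{v'}$, they are adjacent. The same argument applies to $u'$ and $v$, proving (iv).
\end{proof}

\section{Proof of the main result}\label{s:proof}
We deal first with the lower bound and the cruder upper bound.

\begin{proof}[Proof of Theorem~\ref{t:all}]
The upper bound is the case $t=1$ of Lemma~\ref{l:cont}. For the lower bound, since $M(n,1)=n=s$, we may suppose that $r\ge2$. For each partition $\{P,Q\}$ of $[2r-2]$ into two sets of size $r-1$, choose one of the $s$ points $x\in[n]\setminus[2r-2]$, and take the sets $P\cup\{x\}$ and $Q\cup\{x\}$. The resulting family is intersecting. No intersecting family contains two different families of this form, since $P\cup\{x\}$ and $Q\cup\{y\}$ are disjoint when $x\ne y$. As there are $\frac12\binom{2r-2}{r-1}\ge\RR/8$ partitions, we get $M(n,r)\ge s^{\RR/8}$.
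\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Only the upper bound remains. Fix $0<\eps<1/2$, and let $t$ be a power of $4$ with $72/\sqrt t\le\eps$. We shall show that if $r$ is large, then every $t$-thin family $\C{W}\subset\NR$ satisfies
\begin{equation}\label{e:goal}
\mis(\C{W})\le e^{O(\RR)}s^{(1/8+\eps)\RR}.
\end{equation}
By Lemma~\ref{l:cont}, this gives $M(n,r)\le s^{(1/8+3\eps)\RR}$ once $r$ and $s$ are both large in terms of $\eps$, which is enough.

Apply Lemma~\ref{l:model} to $\C{W}$ with $\eta=\eps4^{-t}$, and write $\sim$ for adjacency in $H$. By (i) and (iv), at most $\kappa^2$ of the events $G_{uv}$ can occur together. Each has probability $\Theta(1/\RR)$ by (iii) and~\eqref{e:prob}, so $H$ has $O(\RR)$ edges and $O(\RR)$ vertices. The proof of~\eqref{e:goal} has four steps. The first, the second and the fourth each account for a factor of $1/2$ in the constant $1/8$.

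\medskip
\textbf{Step 1: Breaking the symmetry.}
We find a set $U$ of vertices that meets every edge of $H$ and for which the event
\[G=\bigcup_{v\in U}\bigcup_{u\sim v}G_{uv}\]
has probability at most $1/2+o(1)$.

Take an auxiliary random ordering of $[n]$, and put $v$ in $U$ if, for some $u\sim v$, the first point of $C_u\cup C_v$ lies in $C_u$. Then $U$ meets every edge. Given an edge $uv$, let $X$ be the union of the sets $C_w$ over all neighbours $w$ of $u$ or $v$. By (i), $X$ has at most $2\kappa^2$ points outside $C_u\cup C_v$. If the first point of $X$ lies in $C_u$, then $u\notin U$, and similarly for $v$. So $uv$ lies inside $U$ with probability $o(1)$, and we may fix a $U$ that spans only $o(\RR)$ edges.

Suppose that $G$ and its reflection both occur. Then so do some $G_{uv}$ and $G_{u'v'}$ with $v,u'\in U$, and by (iv), $v$ is incident with an edge inside $U$. Only $o(\RR)$ of the events $G_{uv}$ have such a $v$. Hence $G$ and its reflection overlap in an event of probability $o(1)$, and $\P(G)\le1/2+o(1)$, as required.

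\medskip
\textbf{Step 2: Passing to a system of pairs.}
Let $\C{F}$ be a maximal independent set of $\C{W}$. For $v\in U$, let $\C{F}_v$ consist of the members of $\C{F}$ that contain $C_u$ for some $u\sim v$, and let
\[\C{T}_v(\C{F})=\{B\in\NR:C_v\subset B\text{ and $B$ meets every member of }\C{F}_v\}.\]
These families determine $\C{F}$. Indeed, if $\C{F}'$ is a different maximal independent set, then there are disjoint sets $A\in\C{F}$ and $B\in\C{F}'$. By (ii), there is an edge $uv$ with $C_u\subset A$ and $C_v\subset B$. Exchanging the roles of $\C{F}$ and $\C{F}'$ if necessary, we may assume that $v\in U$, and then $B\in\C{T}_v(\C{F}')\setminus\C{T}_v(\C{F})$.

We next adapt the method of~\cite{Tuza,NP}. An \emph{item} is a pair $(u,A)$ with $C_u\subset A\in\C{F}$. A \emph{demand} is a pair $(v,B)$ with $v\in U$, $C_v\subset B\subset[n]$ and $|B|\le r-1$. The item \emph{serves} the demand if $u\sim v$ and $A\cap B=\emptyset$. Fix a minimal collection of items $(u_i,A_i)_{i\in I}$ that serves every demand served by some item. By minimality, for each $i\in I$, we may fix a demand $(v_i,B_i)$ that is served by the $i$th item and by no other in the collection. Thus $u_i\sim v_i$ and $A_i\cap B_i=\emptyset$, while
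\begin{equation}\label{e:cross}
A_j\cap B_i\ne\emptyset\quad\text{whenever $j\ne i$ and $u_j\sim v_i$}.
\end{equation}
For each ordered edge $uv$, the pairs $(A_i\setminus C_u,B_i\setminus C_v)$ with $(u_i,v_i)=(u,v)$ form a set-pair system. By Theorem~\ref{t:bol}, there are at most $\binom{2t}{t}$ of them, so $|I|=O(\RR)$.

\begin{claim}\label{c:few}
Any given collection $(u_i,A_i)_{i\in I}$ arises from at most $e^{O(\RR)}$ families $\C{F}$.
\end{claim}
\begin{proof}
For $v\in U$, let $P_v=\bigcap_{u\sim v}C_u$, and let $Q_v$ be the union of the sets $A_i\setminus P_v$ over all $i$ with $u_i\sim v$. By (i) and the bound just proved, $|Q_v|=O(1)$.

Consider an $r$-set $B\supset C_v$. If $B$ meets $P_v$, then $B\in\C{T}_v(\C{F})$. Suppose instead that $B$ avoids $P_v$ and lies in $\C{T}_v(\C{F})$. Let $B^*$ be a minimal set with $C_v\subset B^*\subset B$ that meets every member of $\C{F}_v$. For each $x\in B^*\setminus C_v$, the demand $(v,B^*\setminus\{x\})$ is served by some item, and hence by some $(u_i,A_i)$. Since $A_i\in\C{F}_v$ meets $B^*$, we have $x\in A_i$, so $x\in Q_v$.

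It follows that $\C{T}_v(\C{F})$ is determined once we know, for each $S\subset Q_v$, whether $C_v\cup S$ meets every member of $\C{F}_v$. This leaves $O(1)$ possibilities for each of the $O(\RR)$ vertices $v\in U$.
\end{proof}

\textbf{Step 3: Describing the system.}
Say that distinct $i,j\in I$ are \emph{linked} if $u_i\sim v_j$ and $u_j\sim v_i$. Each index is linked to $O(1)$ others. By (i), if $i$ and $j$ are linked, then
\begin{equation}\label{e:near}
\dist(C_{u_i},C_{u_j})\le\kappa\qquad\text{and}\qquad\dist(C_{v_i},C_{v_j})\le\kappa.
\end{equation}
A \emph{slot} is a pair $(i,x)$ with $i\in I$ and $x\in A_i\cup B_i$. It is \emph{fixed} if $x\in C_{u_i}\cup C_{v_i}$, so each $i$ has at most $2t$ slots that are not fixed. Form a graph on the slots by joining $(i,x)$ to $(j,x)$ whenever $i$ and $j$ are linked. A component of this graph is \emph{free} if it has no fixed slot. Let $\varphi=\varphi(\C{F})$ be the number of free components.

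\begin{claim}\label{c:code}
For every $z\ge0$, at most $e^{O(\RR)}s^z$ collections $(u_i,A_i)_{i\in I}$ arise from families $\C{F}$ with $\varphi(\C{F})\le z$.
\end{claim}
\begin{proof}
We describe the sets $A_i$ and $B_i$ together. First record how many indices belong to each ordered edge of $H$ and, for each index $i$, the sizes of $A_i\setminus C_{u_i}$ and $B_i\setminus C_{v_i}$. There are $e^{O(\RR)}$ ways to do this, and it tells us which indices are linked. It remains to give the points in the $O(\RR)$ slots that are not fixed.

Mark one slot in each free component, and record the positions of the marks. The point in a marked slot $(i,x)$ lies outside $C_{u_i}\cup C_{v_i}$, so there are at most $s+2t=O(s)$ choices for it. For each slot $(i,x)$ that is neither fixed nor marked, let $(j,x)$ be the next slot on a shortest path to the set of fixed and marked slots. If $(j,x)$ is not fixed, we record which of the $O(1)$ unfixed slots of the indices linked to $i$ it is. If it is fixed, we record $j$ and $x$, for which there are $O(1)$ choices by~\eqref{e:near}. Following these pointers recovers every point.
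\end{proof}

\textbf{Step 4: Counting the free components.}
By Claims~\ref{c:few} and~\ref{c:code}, to prove~\eqref{e:goal} it suffices to show that $\varphi\le(1/8+\eps)\RR$ for every $\C{F}$.

Choose a minimal set $I_0\subset I$ such that every free component $c$ contains a slot whose index is in $I_0$, and fix one such index $i(c)$ for each $c$. By minimality, each $i\in I_0$ has a slot in a free component that involves no other index of $I_0$.

For $i\in I_0$, write $A_i=A_i'\cup A_i''$ and $B_i=B_i'\cup B_i''$, where $A_i'$ and $B_i'$ consist of the points $x$ for which $(i,x)$ lies in a free component, and $A_i''$ and $B_i''$ consist of the others. Let $d_i=|A_i'|+|B_i'|$. Then $A_i''\supset C_{u_i}$ and $B_i''\supset C_{v_i}$, and since $|B_i|\le r-1$, we have
\[|A_i''|+|B_i''|\le2r-d_i-1.\]
Let $Z_i$ be the union of the sets $A_i\cap B_j$ and $A_j\cap B_i$ over all $j$ linked to $i$. As $A_i\cap B_j\subset B_j\setminus C_{v_i}$ and $A_j\cap B_i\subset A_j\setminus C_{u_i}$, it follows from~\eqref{e:near} that $|Z_i|=O(1)$.

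Let $F_i$ be the event that $G_{u_iv_i}$ occurs, that $A_i''<B_i''$, that all labels in $A_i''\cap Z_i$ are below $1/2$, and that all labels in $B_i''\cap Z_i$ are above $1/2$. By~\eqref{e:prob}, the remarks following it, and (iii),
\begin{equation}\label{e:F}
\P(F_i)\ge(1-o(1))\P(A_i''<B_i'')-\eta\P(C_{u_i}<C_{v_i})\ge(1-\eps)\frac{2^{d_i+1}}{\RR}
\end{equation}
for all large $r$.

Fix an outcome, and call $i\in I_0$ \emph{active} if $F_i$ occurs. Any two active indices $i$ and $j$ are linked, by (iv). So by~\eqref{e:cross}, there is a point $x\in A_j\cap B_i$, and it lies in $Z_i\cap Z_j$. The slots $(i,x)$ and $(j,x)$ are in the same component. If this component were not free, then the label of $x$ would be both below and above $1/2$. Hence $x\in A_j'\cap B_i'$, and so the pairs $(A_i',B_i')$ with $i$ active form a set-pair system.

Because the active indices are pairwise linked, the points of this system correspond bijectively to the free components that involve an active index. In particular, each pair has a point that occurs in no other. Lemma~\ref{l:weight} now gives
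\[\sum_{c\,:\,i(c)\text{ is active}}2^{-d_{i(c)}}\le\frac12.\]
The sum is empty unless $G$ occurs. Taking expectations, and using~\eqref{e:F} and Step~1, we obtain
\[\varphi\cdot\frac{2(1-\eps)}{\RR}\le\frac{\P(G)}{2}\le\frac14+o(1).\]
Thus $\varphi\le(1/8+\eps)\RR$ for all large $r$. This establishes~\eqref{e:goal}, and with it the theorem.
\end{proof}

\section{Conclusion}\label{s:conc}
When $n-2r$ is fixed and $r\to\infty$, our results determine $\log M(n,r)$ only up to a constant factor. It would be interesting to know whether $\log M(2r+d,r)/\binom{2r}{r}$ tends to a limit for each $d$, and what that limit is. By Theorem~\ref{t:main}, it would have to be asymptotic to $\frac18\log d$ for large $d$. A related question is whether the error term in Theorem~\ref{t:main} can be reduced to give $M(n,r)\le(Ks)^{(1/8+o(1))\RR}$ with $K$ an absolute constant and the $o(1)$ term depending on $r$ alone.

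Bounds analogous to~\eqref{e:old} were proved in~\cite{BDDLS} for families in which every two sets share at least a prescribed number of points, and for intersecting families of subspaces and of permutations. In these settings too, one would like to know the order of the logarithm of the number of maximal families. The induced matchings are again bounded by set-pairs inequalities, so the first thing to look for is a substitute for Propositions~\ref{p:skew} and~\ref{p:rank}.

\end{document}
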